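\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Be}{\boldsymbol{\varepsilon}}
\newcommand{\Ba}{\mathbf{a}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\BU}{\mathbf{U}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\md}{\,\mathrm{d}}

\title{Near-field limits on broadband passive cloaking:\\ a short proof from the Schwarz--Pick lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1cm}

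\begin{abstract}
How well can a passive cloak hide a dielectric object, over a band of frequencies, from an observer who measures the quasistatic Dirichlet-to-Neumann (DtN) map? Cassier, Milton and Welters answered this question with explicit bounds for lossy and lossless cloaks. Their proof combines the abstract theory of composites with integral representations and sum rules for Herglotz functions. We prove the same bounds, with the same constants and under the same assumptions, without these tools. The Schwarz--Pick lemma turns the energy identity into a single inequality in the squared frequency. The lossy bound follows from it by the minimum principle, and the lossless bounds by reflection. The geometry enters through one use of the Cauchy--Schwarz inequality, which also shows that the bounds are nontrivial for every nonconstant boundary potential.
\end{abstract}

\noindent{\bf Keywords:} passive cloaking, quasistatics, Dirichlet-to-Neumann map, Herglotz functions, Schwarz--Pick lemma, harmonic measure.

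\section{Introduction}

\subsection{Motivation and earlier work}

At a single frequency an object can be hidden by a singular change of variables \cite{GLU,PSS} or by anomalous resonance \cite{MN}. The passive materials that these designs call for are dispersive, so one expects the cloaking to deteriorate across a frequency band. The problem is to say by how much, whatever the design.

The basic estimates of this kind concern the permittivity itself. In a transparency window it must grow with the frequency at a definite rate; see Landau and Lifshitz \cite[\S84]{LL} and Milton, Eyre and Mantese \cite{MEM}. For lossy materials, Gustafsson and Sj\"oberg \cite{GS} and Bernland, Luger and Gustafsson \cite{BLG} obtained bounds from sum rules. Cassier and Milton \cite{CM} extended both types of bound and applied them to the polarizability tensor of a cloak, which governs the far field. A recent account of such limits is \cite{MM}.

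The near-field problem was treated by Cassier, Milton and Welters \cite{CMW}, whose main theorem is the subject of this paper. Theirs is the only proof of it that we know. It uses a Hodge decomposition to write the DtN map in terms of an effective operator, and then variational principles for effective operators to show that a difference of two DtN forms gives a Herglotz function. The Nevanlinna and Stieltjes representations produce a second Herglotz function, to which the sum rule of \cite{BLG} and the estimates of \cite{CM} are applied. We replace this chain by two short lemmas about scalar analytic functions.

\subsection{Synopsis of the main results}

A bounded Lipschitz domain $\Omega$ contains an obstacle $\CO$, whose permittivity is at least $\varepsilon$. Here $\varepsilon>\varepsilon_0$, the permittivity of the vacuum. The rest of $\Omega$ is the cloak. Let $\Be(\Bx,\omega)$ be the permittivity of the whole device, and let $\Lambda_\Ba$ be the DtN map of a permittivity $\Ba$. For a boundary potential $V_0\in H^{1/2}(\partial\Omega)$ with harmonic extension $u_0$, put
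\begin{gather*}
F(\omega)=\langle[\Lambda_{\Be(\cdot,\omega)}-\Lambda_{\varepsilon_0\BI}]V_0,\overline{V_0}\rangle,\qquad F_\infty=\lim_{y\to+\infty}F(\ii y),\\
G=\langle\Lambda_{\varepsilon_0\BI}V_0,\overline{V_0}\rangle=\varepsilon_0\int_\Omega|\nabla u_0|^2\md\Bx,\qquad
G_\CO=\varepsilon_0\int_\CO|\nabla u_0|^2\md\Bx,\qquad \kappa=1-\frac{\varepsilon_0}{\varepsilon}.
\end{gather*}
The cloaking is \emph{perfect} on a band $[\omega_-,\omega_+]$ if $F$ vanishes there for every $V_0$. The assumptions H1--H8 below are those of \cite{CMW} and are listed in Sec.~\ref{sec:setting}. H1--H6 express passivity and well-posedness, H7 is reciprocity, and H8 is the absence of loss on the band.

\begin{Thm}\label{thm:perfect}
Under \textnormal{H1--H6}, the cloaking is not perfect on $[\omega_-,\omega_+]$.
\end{Thm}

\begin{Thm}\label{thm:main}
Assume \textnormal{H1--H6}. Let $V_0$ be nonconstant, and real-valued if \textnormal{H7} fails.
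\begin{enumerate}
\item[(i)] The limit $F_\infty$ exists and
\begin{equation}\label{eq:Finf}
F_\infty\ge\frac{\kappa\,G\,G_\CO}{G-\kappa\,G_\CO}>0 .
\end{equation}
For $V_0=-\mathbf e_0\cdot\Bx|_{\partial\Omega}$, with a constant vector $\mathbf e_0\neq0$, this reads
\begin{equation}\label{eq:affine}
F_\infty\ge|\CO|\Big(1-\frac{\varepsilon_0}{\varepsilon}\Big)\frac{\varepsilon_0|\Omega|\,|\mathbf e_0|^2}{|\CO|\frac{\varepsilon_0}{\varepsilon}+|\Omega\setminus\CO|}.
\end{equation}
\item[(ii)] Whether or not the cloak is lossy,
\begin{equation}\label{eq:lossy}
\tfrac14(\omega_+^2-\omega_-^2)F_\infty\le\max_{\omega\in[\omega_-,\omega_+]}|\omega^2F(\omega)|.
\end{equation}
\item[(iii)] Under \textnormal{H8}, the function $\omega^2[F(\omega)-F_\infty]$ is real and nondecreasing on $[\omega_-,\omega_+]$. If moreover $|F(\omega_0)|\le\eta G$ for some $\omega_0\in[\omega_-,\omega_+]$ and $\eta\ge0$, then
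\begin{align}
F(\omega)&\le(-F_\infty+\eta G)\,\frac{\omega_0^2-\omega^2}{\omega^2}+\eta G&&\text{for }\omega_-\le\omega\le\omega_0,\label{eq:below}\\
F(\omega)&\ge(F_\infty+\eta G)\,\frac{\omega^2-\omega_0^2}{\omega^2}-\eta G&&\text{for }\omega_0\le\omega\le\omega_+.\label{eq:above}
\end{align}
\end{enumerate}
\end{Thm}

These statements contain Theorems 1 and 2 of \cite{CMW}, in the precise form given in Secs.~8.1, 8.3 and 8.4 of that paper. The case $\eta=0$ of (iii) gives their bounds for a cloak that is perfect at $\omega_0$. In \cite{CMW} the condition $F_\infty>0$ is a hypothesis, verified for affine potentials. By \eqref{eq:Finf} it excludes only the constants, for which $F\equiv0$. We do not revisit the effective operator representation of \cite{CMW}, which has its own interest, or the extension given there to dispersive obstacles.

Parts (ii) and (iii) both come from the inequality
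\begin{equation}\label{eq:key}
\Imag H(z)\ge F_\infty\Imag z\quad\text{for }\Imag z>0,\qquad\text{where } H(z)=zF(\sqrt z).
\end{equation}
The function $H$ is taken from \cite{CM,CMW}, which follow \cite{MEM} in passing to the squared frequency. What we contribute is a direct route to \eqref{eq:key} and from it to the bounds. The ingredients are classical:
\begin{itemize}
\item Lemma~\ref{lem:pick}(a) is a form of Julia's lemma (see \cite{Boas}), and Lemma~\ref{lem:pick}(b) rests on Brune's angle condition for positive real functions \cite{Brune}.
\item The inequality in Lemma~\ref{lem:band}(a) is that of \cite{GS,BLG,CM}, and we use their test function. We prove it by Nevanlinna's principle of harmonic measure \cite[Chap.~III]{Nev} instead of a sum rule. Lemma~\ref{lem:band}(b) is the transparency bound of \cite{LL,MEM,CM}.
\item The estimate \eqref{eq:Finf} is a variant of the energy inequalities of Kang, Seo and Sheen \cite{KSS} and Ikehata \cite{Ike}. Its affine case is the harmonic mean bound of Nemat-Nasser and Hori \cite{NH} used in \cite{CMW}.
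\end{itemize}
All of these are proved below.

\subsection{Outline of the paper}

Sec.~\ref{sec:prelim} contains the two lemmas, and Sec.~\ref{sec:form} states the cloaking problem. In Sec.~\ref{sec:analytic} we study the DtN form and prove \eqref{eq:Finf}. The frequency bounds are derived in Sec.~\ref{sec:bounds}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and classical tools}

We write $\bbC^+$ for the open upper half-plane and $|E|$ for the Lebesgue measure of a set $E$. A \emph{Herglotz function} is an analytic function $h$ on $\bbC^+$ with $\Imag h\ge0$. We use three textbook facts.
\begin{itemize}
\item \emph{Schwarz--Pick lemma.} Every Herglotz function satisfies
\begin{equation}\label{eq:SP}
\left|\frac{h(z)-h(w)}{z-w}\right|^2\le\frac{\Imag h(z)}{\Imag z}\,\frac{\Imag h(w)}{\Imag w},\qquad z,w\in\bbC^+,\ z\ne w.
\end{equation}
For nonconstant $h$ this says that $h$ does not increase the hyperbolic distance $\rho$, since $4\sinh^2(\rho(z,w)/2)=|z-w|^2/(\Imag z\Imag w)$. For constant $h$ it is trivial.
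\item \emph{Minimum principle.} A harmonic function on $\bbC^+$ is nonnegative if its lower limit is nonnegative at every point of $\bbR\cup\{\infty\}$.
\item \emph{Reflection principle.} An analytic function on $\bbC^+$ that extends continuously, with real values, to an open real interval extends analytically across that interval.
\end{itemize}

\subsection{Two lemmas on Herglotz functions}

\begin{Lem}\label{lem:pick}
Suppose that $\omega f(\omega)$ is a Herglotz function and that $f(\ii y)\to\alpha\in\bbR$ as $y\to+\infty$.
\begin{enumerate}
\item[(a)] For all $\omega\in\bbC^+$, one has $\Imag[\omega f(\omega)]\ge\alpha\Imag\omega$.
\item[(b)] If $f(\ii y)$ is real for all $y>0$, then $\Imag[\omega^2f(\omega)]\ge\alpha\Imag(\omega^2)$ for all $\omega\in\bbC^+$ with $\Real\omega>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Apply \eqref{eq:SP} to $h(\omega)=\omega f(\omega)$ at the points $\omega$ and $\ii y$, and let $y\to+\infty$. This gives $\alpha^2\le\alpha\Imag h(\omega)/\Imag\omega$. The claim follows if $\alpha>0$, and it is trivial otherwise.

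(b) The identity theorem gives $f(-\overline\omega)=\overline{f(\omega)}$. Hence $g(\omega)=\omega[f(\omega)-\alpha]$, which is a Herglotz function by (a), satisfies $g(-\overline\omega)=-\overline{g(\omega)}$. Apply \eqref{eq:SP} to $g$ at the points $\omega$ and $-\overline\omega$ to get
\[
\frac{|\Real g(\omega)|}{\Real\omega}\le\frac{\Imag g(\omega)}{\Imag\omega}.
\]
Therefore $\Imag[\omega g(\omega)]=\Real\omega\,\Imag g(\omega)+\Imag\omega\,\Real g(\omega)\ge0$.
\end{proof}

\begin{Lem}\label{lem:band}
Let $J\subset\bbR$ be a compact interval of positive length, and let $\alpha>0$. Suppose that $H$ is continuous on $\bbC^+\cup J$ and analytic on $\bbC^+$, with $\Imag H(z)\ge\alpha\Imag z$ on $\bbC^+$.
\begin{enumerate}
\item[(a)] For $\Delta\ge0$, the set $E=\{x\in J:|H(x)|\le\Delta\}$ satisfies $\alpha|E|\le4\Delta$. In particular, $\max_J|H|\ge\alpha|J|/4$.
\item[(b)] If $H$ is real on $J$, then $H(x)-\alpha x$ is nondecreasing on $J$.
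\end{enumerate}
\end{Lem}

\begin{proof}
(a) For a compact set $K\subset\bbR$, consider the angle under which $K$ is seen from $z\in\bbC^+$,
\[
\theta_K(z)=\int_K\frac{\Imag z}{|t-z|^2}\md t .
\]
It is harmonic, and $0\le\theta_K(z)\le\min(\pi,|K|/\Imag z)$. It tends to $0$ at infinity and at every real point outside $K$. Fix $R>\Delta$. By Thales' theorem, $\theta_{[-R,R]}(w)>\pi/2$ for $w\in\bbC^+$ with $|w|<R$.

Since $H$ maps $\bbC^+$ into itself, $v=2\,\theta_{[-R,R]}\circ H-\theta_E$ is harmonic on $\bbC^+$. Near a point of $E$ we have $|H|<R$, and so $v>0$. At every other point of $\bbR\cup\{\infty\}$ we have $\theta_E\to0$, and so $\liminf v\ge0$. The minimum principle gives $v\ge0$. At $z=\ii y$ this yields
\[
\int_E\frac{y^2}{t^2+y^2}\md t=y\,\theta_E(\ii y)\le2y\,\theta_{[-R,R]}(H(\ii y))\le\frac{4Ry}{\Imag H(\ii y)}\le\frac{4R}{\alpha}.
\]
Let $y\to+\infty$ and then $R\to\Delta$. For the last assertion take $\Delta=\max_J|H|$, so that $E=J$.

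(b) By reflection, $H$ is analytic at each interior point $x$ of $J$. There the Cauchy--Riemann equations give $H'(x)=\lim_{y\to0^+}\Imag H(x+\ii y)/y\ge\alpha$. The endpoints are covered by continuity.
\end{proof}

\section{Formulation of the cloaking problem}\label{sec:form}

\subsection{Setting and assumptions on the permittivity}\label{sec:setting}

Let $\Omega\subset\bbR^d$, $d\ge2$, be a bounded connected open set with Lipschitz boundary, and let $\CO\subset\Omega$ be measurable with $|\CO|>0$. Fix $0<\omega_-<\omega_+$ and put $D=\bbC^+\cup[\omega_-,\omega_+]$. The permittivity $\Be(\Bx,\omega)$ is a complex $d\times d$ matrix, defined for $\omega\in D$ and measurable in $\Bx\in\Omega$. On $\CO$ it equals a real symmetric matrix $\Be_{\rm ob}(\Bx)\ge\varepsilon\BI$ that does not depend on $\omega$, with $\varepsilon>\varepsilon_0>0$. We set
\[
\Be_\infty=\Be_{\rm ob}\ \text{ on }\CO,\qquad \Be_\infty=\varepsilon_0\BI\ \text{ on }\Omega\setminus\CO.
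\]
The pointwise conditions below are required for a.e.\ $\Bx\in\Omega$ and all $\BU\in\bbC^d$. Apart from H5 and H6, they hold automatically on $\CO$.
\begin{itemize}
\item[H1] {\bf Passivity.} The map $\omega\mapsto\omega\Be(\Bx,\omega)\BU\cdot\overline\BU$ is a Herglotz function.
\item[H2] {\bf Reality.} $\Be(\Bx,-\overline\omega)=\overline{\Be(\Bx,\omega)}$ for $\omega\in\bbC^+$.
\item[H3] {\bf High frequencies.} $\Be(\Bx,\ii y)\to\Be_\infty(\Bx)$ as $y\to+\infty$.
\item[H4] {\bf Continuity.} $\Be(\Bx,\cdot)$ is continuous on $D$.
\item[H5] {\bf Boundedness.} $\|\Be(\cdot,\omega)\|_{L^\infty(\Omega)}$ is locally bounded on $D$, and bounded for $\omega=\ii y$ with $y$ large.
\item[H6] {\bf Coercivity near the band.} For each point of $[\omega_-,\omega_+]$ there is $c>0$ such that, for all nearby $\omega\in D$ and a suitable real $\gamma(\omega)$,
$\Imag[e^{\ii\gamma(\omega)}\omega\Be(\Bx,\omega)\BU\cdot\overline\BU]\ge c|\BU|^2$.
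\end{itemize}
Two further conditions are imposed only where stated.
\begin{itemize}
\item[H7] {\bf Reciprocity.} $\Be(\Bx,\omega)$ is symmetric for $\omega\in D$.
\item[H8] {\bf No loss.} $\Be(\Bx,\omega)$ is Hermitian for $\omega\in[\omega_-,\omega_+]$.
\end{itemize}

\subsection{The quadratic form of the DtN map}

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2(\Omega)^d$, the former linear in its first argument. We call a bounded matrix field $\Ba$ \emph{$c$-coercive}, where $c>0$, if $|(\Ba\nabla w,\nabla w)|\ge c\|\nabla w\|^2$ for all $w\in H^1_0(\Omega)$. Fix $V_0\in H^{1/2}(\partial\Omega)$. For such an $\Ba$, the Lax--Milgram lemma gives a unique $u_\Ba\in H^1(\Omega)$ with trace $V_0$ and
\begin{equation}\label{eq:weak}
(\Ba\nabla u_\Ba,\nabla w)=0\qquad\text{for all }w\in H^1_0(\Omega).
\end{equation}
The DtN map sends $V_0$ to the normal trace of $\Ba\nabla u_\Ba$. By Green's formula,
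\begin{equation}\label{eq:green}
Q(\Ba):=\langle\Lambda_\Ba V_0,\overline{V_0}\rangle=(\Ba\nabla u_\Ba,\nabla v)\qquad\text{for every }v\in H^1(\Omega)\text{ with trace }V_0.
\end{equation}
In particular $u_{\varepsilon_0\BI}=u_0$ and $Q(\varepsilon_0\BI)=G$. We work with
\[
q(\omega)=Q(\Be(\cdot,\omega))=F(\omega)+G .
\]

\section{Analytic properties of the DtN form}\label{sec:analytic}

\subsection{Dependence on the frequency}

\begin{Pro}\label{pro:q}
Assume \textnormal{H1--H6}. Then $q$ is well defined and continuous on $D$, $q(\ii y)\to Q(\Be_\infty)$ as $y\to+\infty$, and $\omega q(\omega)$ is a Herglotz function. If \textnormal{H7} holds or $V_0$ is real-valued, then $q(\ii y)$ is real for $y>0$. If \textnormal{H8} holds, then $q$ is real on $[\omega_-,\omega_+]$.
\end{Pro}

\begin{proof}
{\bf Step 1: Coercivity.} By H1 and H3, Lemma~\ref{lem:pick}(a) applies to $f=\Be(\Bx,\cdot)\BU\cdot\overline\BU$. Since $\Be_\infty\ge\varepsilon_0\BI$, it gives
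\[
\Imag[\omega\Be(\Bx,\omega)\BU\cdot\overline\BU]\ge\varepsilon_0\Imag\omega\,|\BU|^2,\qquad\omega\in\bbC^+.
\]
So $\Be(\cdot,\omega)$ is $(\varepsilon_0\Imag\omega/|\omega|)$-coercive. Together with H6, this shows that the coercivity constant is locally uniform on $D$. On the imaginary axis one can take $c=\varepsilon_0$.

\medskip\noindent
{\bf Step 2: Continuity and the limit.} Let $\Ba_n=\Be(\cdot,\omega_n)$. Suppose either that $\omega_n\to\omega$ in $D$, and put $\Ba=\Be(\cdot,\omega)$, or that $\omega_n=\ii y_n$ with $y_n\to+\infty$, and put $\Ba=\Be_\infty$. Then $\Ba_n\to\Ba$ a.e.\ by H4 or H3. For large $n$, the $\Ba_n$ are uniformly bounded by H5 and $c$-coercive with a common $c$ by Step 1. Test \eqref{eq:weak}, for both $\Ba_n$ and $\Ba$, with $w_n=u_{\Ba_n}-u_\Ba\in H^1_0(\Omega)$:
\[
c\|\nabla w_n\|^2\le|(\Ba_n\nabla w_n,\nabla w_n)|=|((\Ba-\Ba_n)\nabla u_\Ba,\nabla w_n)|\le\|(\Ba-\Ba_n)\nabla u_\Ba\|\,\|\nabla w_n\|.
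\]
By dominated convergence $\|(\Ba-\Ba_n)\nabla u_\Ba\|\to0$, hence $\|\nabla w_n\|\to0$. Thus $\Ba_n\nabla u_{\Ba_n}\to\Ba\nabla u_\Ba$ in $L^2$, and \eqref{eq:green} with $v=u_0$ gives $Q(\Ba_n)\to Q(\Ba)$.

\medskip\noindent
{\bf Step 3: Analyticity.} On a small disc in $\bbC^+$, the analytic functions $\Be(\Bx,\cdot)$ share one bound for a.e.\ $\Bx$ (apply H5 to a countable dense set of frequencies). By Cauchy's estimates their Taylor series converge uniformly in $\Bx$, so $\omega\mapsto\Be(\cdot,\omega)$ is analytic with values in $L^\infty$. Writing $u_\Ba=u_0+w$ turns \eqref{eq:weak} into an equation $A(\Ba)w=b(\Ba)$ in $H^1_0(\Omega)$, where $A$ and $b$ are bounded and linear in $\Ba\in L^\infty$. The operator $A(\Be(\cdot,\omega))$ is invertible by Step 1, and inversion of operators is analytic. Hence $u_{\Be(\cdot,\omega)}$ is analytic in $\omega$, and so is $q$, by \eqref{eq:green} with $v=u_0$.

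\medskip\noindent
{\bf Step 4: The energy identity.} Taking $v=u=u_{\Be(\cdot,\omega)}$ in \eqref{eq:green} gives
\[
q(\omega)=\int_\Omega\Be(\Bx,\omega)\nabla u\cdot\overline{\nabla u}\md\Bx .
\]
Thus $\Imag[\omega q(\omega)]\ge0$ on $\bbC^+$ by H1, and $q$ is real on the band under H8. At $\omega=\ii y$ the matrix $\Be$ is real, by H2. Under H7 it is then Hermitian, so $q(\ii y)$ is real. If instead $V_0$ is real-valued, then $u$ is real by uniqueness, and again $q(\ii y)$ is real.
\end{proof}

\subsection{A lower bound on the high-frequency limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Proposition~\ref{pro:q}, the limit exists and $F_\infty=Q(\Be_\infty)-G$. Let $u=u_{\Be_\infty}$. Put $\sigma=\varepsilon$ on $\CO$ and $\sigma=\varepsilon_0$ elsewhere, so that $\Be_\infty\ge\sigma\BI$. Formula \eqref{eq:green}, with $\Ba=\varepsilon_0\BI$ and $v=u$, gives $G=\varepsilon_0(\nabla u_0,\nabla u)$. By the Cauchy--Schwarz inequality,
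\[
G^2\le\int_\Omega\sigma|\nabla u|^2\md\Bx\int_\Omega\frac{\varepsilon_0^2}{\sigma}|\nabla u_0|^2\md\Bx\le(F_\infty+G)(G-\kappa G_\CO).
\]
As $V_0$ is nonconstant, the real-analytic field $\nabla u_0$ is not identically zero on the connected set $\Omega$, so it vanishes only on a null set. Hence $0<G_\CO\le G$. Since $0<\kappa<1$, we may divide by $G-\kappa G_\CO$, which gives \eqref{eq:Finf}.

For affine data $\nabla u_0=-\mathbf e_0$. Then $G=\varepsilon_0|\Omega|\,|\mathbf e_0|^2$ and $G_\CO=\varepsilon_0|\CO|\,|\mathbf e_0|^2$, and \eqref{eq:Finf} becomes \eqref{eq:affine}.
\end{proof}

\section{Quantitative bounds on the frequency band}\label{sec:bounds}

Assume the hypotheses of Theorem~\ref{thm:main}, and put $J=[\omega_-^2,\omega_+^2]$. The principal square root maps $\bbC^+$ onto the open first quadrant and $J$ onto the band. By Proposition~\ref{pro:q}, the function $H(z)=zF(\sqrt z)$ is therefore continuous on $\bbC^+\cup J$ and analytic on $\bbC^+$.

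The same proposition allows us to apply Lemma~\ref{lem:pick}(b) to $f=q$, with $\alpha=Q(\Be_\infty)$. Since $q-Q(\Be_\infty)=F-F_\infty$, we obtain
\[
\Imag\big(\omega^2[F(\omega)-F_\infty]\big)\ge0\qquad\text{for }\Real\omega>0,\ \Imag\omega>0 .
\]
This is \eqref{eq:key}. So $H$ satisfies the hypotheses of Lemma~\ref{lem:band} with $\alpha=F_\infty>0$.

\subsection{Lossless cloaks}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Under H8, $H$ is real on $J$ by Proposition~\ref{pro:q}. Lemma~\ref{lem:band}(b) then says that $\omega^2[F(\omega)-F_\infty]$ is nondecreasing on the band. With $t=\omega_0^2/\omega^2$, it follows that
\begin{align*}
F(\omega)&\le(1-t)F_\infty+tF(\omega_0)\le(1-t)F_\infty+t\eta G&&\text{for }\omega\le\omega_0,\\
F(\omega)&\ge(1-t)F_\infty+tF(\omega_0)\ge(1-t)F_\infty-t\eta G&&\text{for }\omega\ge\omega_0.
\end{align*}
The right-hand sides are those of \eqref{eq:below} and \eqref{eq:above}.
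\end{proof}

\subsection{Lossy cloaks and the impossibility of perfect cloaking}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and of Theorem~\ref{thm:perfect}]
Lemma~\ref{lem:band}(a) gives $\max_J|H|\ge F_\infty|J|/4$, which is \eqref{eq:lossy}. For any real nonconstant $V_0$, the left-hand side of \eqref{eq:lossy} is positive by part (i). So $F$ cannot vanish on the whole band.
\end{proof}

\begin{Rem}
The constant $1/4$ in Lemma~\ref{lem:band}(a) is optimal. Take $J=[-r,r]$ and write $z=\frac r2(s+s^{-1})$ with $|s|\ge1$ and $\Imag s\ge0$. Then $H=\alpha rs/2$ satisfies $\Imag H\ge\alpha\Imag z$, and $|H|=\alpha|J|/4$ throughout $J$. We do not claim that an actual device attains equality in \eqref{eq:lossy}.
\end{Rem}

\begin{Rem}
The condition that H7 holds or $V_0$ is real was needed only to apply Lemma~\ref{lem:pick}(b). Without it, Theorem~\ref{thm:main}(i) remains true, and Lemma~\ref{lem:pick}(a) still gives $\Imag[\omega F(\omega)]\ge F_\infty\Imag\omega$. Lemma~\ref{lem:band}, applied to $\omega F(\omega)$, then shows that
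\[
\tfrac14(\omega_+-\omega_-)F_\infty\le\max_{\omega\in[\omega_-,\omega_+]}|\omega F(\omega)|
\]
for every nonconstant complex potential, even when the cloak is nonreciprocal.
\end{Rem}

\begin{thebibliography}{99}\small

\bibitem{BLG} A.~Bernland, A.~Luger, and M.~Gustafsson. Sum rules and constraints on passive systems. \emph{J. Phys. A}, 44:145205, 2011.

\bibitem{Boas} H.~P. Boas. Julius and Julia: mastering the art of the Schwarz lemma. \emph{Amer. Math. Monthly}, 117:770--785, 2010. arXiv:1001.0559.

\bibitem{Brune} O.~Brune. Synthesis of a finite two-terminal network whose driving-point impedance is a prescribed function of frequency. \emph{J. Math. and Phys.}, 10:191--236, 1931.

\bibitem{CM} M.~Cassier and G.~W. Milton. Bounds on Herglotz functions and fundamental limits of broadband passive quasistatic cloaking. \emph{J. Math. Phys.}, 58:071504, 2017. arXiv:1610.08592.

\bibitem{CMW} M.~Cassier, G.~W. Milton, and A.~Welters. Broadband quasistatic passive cloaking: bounds and limitations in the near-field regime. arXiv:2601.02169, 2026.

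\bibitem{GLU} A.~Greenleaf, M.~Lassas, and G.~Uhlmann. On nonuniqueness for Calder\'on's inverse problem. \emph{Math. Res. Lett.}, 10:685--693, 2003.

\bibitem{GS} M.~Gustafsson and D.~Sj\"oberg. Sum rules and physical bounds on passive metamaterials. \emph{New J. Phys.}, 12:043046, 2010.

\bibitem{Ike} M.~Ikehata. Size estimation of inclusion. \emph{J. Inverse Ill-Posed Probl.}, 6:127--140, 1998.

\bibitem{KSS} H.~Kang, J.~K. Seo, and D.~Sheen. The inverse conductivity problem with one measurement: stability and estimation of size. \emph{SIAM J. Math. Anal.}, 28:1389--1405, 1997.

\bibitem{LL} L.~D. Landau, E.~M. Lifshitz, and L.~P. Pitaevskii. \emph{Electrodynamics of Continuous Media}. Pergamon, 2nd edition, 1984.

\bibitem{MM} O.~D. Miller and F.~Monticone. Fundamental limits in photonics and electromagnetics: a tutorial. arXiv:2605.24738, 2026.

\bibitem{MEM} G.~W. Milton, D.~J. Eyre, and J.~V. Mantese. Finite frequency range Kramers--Kronig relations: bounds on the dispersion. \emph{Phys. Rev. Lett.}, 79:3062--3065, 1997.

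\bibitem{MN} G.~W. Milton and N.-A.~P. Nicorovici. On the cloaking effects associated with anomalous localized resonance. \emph{Proc. R. Soc. A}, 462:3027--3059, 2006.

\bibitem{NH} S.~Nemat-Nasser and M.~Hori. \emph{Micromechanics: Overall Properties of Heterogeneous Materials}. North-Holland, 1993.

\bibitem{Nev} R.~Nevanlinna. \emph{Analytic Functions}. Springer, 1970.

\bibitem{PSS} J.~B. Pendry, D.~Schurig, and D.~R. Smith. Controlling electromagnetic fields. \emph{Science}, 312:1780--1782, 2006.

\end{thebibliography}
\end{document}
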